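\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\title{The abstract universal central extension of the Lie algebra\\ of exact divergence-free vector fields}
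\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the universal central extension of the Lie algebra of exact divergence-free vector fields on a manifold of dimension $n\geq 3$, without any continuity assumption. For $n\geq4$ it is the Lichnerowicz extension. Thus Roger's conjecture, known for continuous extensions, holds for abstract Lie algebras. For $n=3$ the abstract statement fails on every manifold: the centre has an additional summand of dimension $2^{\aleph_0}$, which we describe in terms of K\"ahler differentials.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a connected manifold of dimension $n\geq3$ with a volume form $\mu$. A form $\alpha\in\Omega^{n-2}(M)$ is the potential of a vector field $X_\alpha$, defined by $\iota_{X_\alpha}\mu=d\alpha$. These vector fields make up the Lie algebra $\fX_\ex(M,\mu)$ of exact divergence-free vector fields. It is perfect \cite{Li,JRV}, so it has a universal central extension in the category of all Lie algebras, whose kernel is the Lie algebra homology $H_2(\fX_\ex(M,\mu))$ \cite[\S1]{vdK}. In this article we determine that extension.

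The natural candidate is the Lichnerowicz extension
\begin{equation}\label{eq:Lich}
H^{n-2}_\dR(M)\longrightarrow \Omega^{n-2}(M)/d\Omega^{n-3}(M)\longrightarrow\fX_\ex(M,\mu),
\end{equation}
which Roger \cite{Ro} conjectured to be universal. Janssens, Ryvkin and Vizman \cite{JRV} proved the conjecture in the topological setting. They showed that \eqref{eq:Lich} is universal for continuous, linearly split extensions by complete locally convex spaces, and that its compactly supported analogue is universal for continuous extensions by finite-dimensional spaces. For the continuous central extensions of the other Lie algebras in Cartan's list, see \cite{JV,JN} and the recent paper \cite{FHJV}. These results concern continuous cocycles, and they do not determine $H_2$.

Our main result is that the continuity hypothesis can be removed if and only if $n\geq4$.
\begin{itemize}
\item For $n\geq4$, the extension \eqref{eq:Lich} is universal among \emph{all} central extensions, so
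\[
H_2(\fX_\ex(M,\mu))\cong H^{n-2}_\dR(M)
\]
(Theorem~\ref{thm:A}). If $M$ is compact, every real 2-cocycle, continuous or not, is therefore cohomologous to a Lichnerowicz cocycle $\int_M\sigma(X,Y)\mu$ with $\sigma$ a closed 2-form.
\item For $n=3$, the extension \eqref{eq:Lich} is never universal in this sense. We construct the universal one and find
\[
H_2(\fX_\ex(M,\mu))\cong H^{1}_\dR(M)\oplus H^3_\dR(M;N),\qquad \dim H^3_\dR(M;N)=2^{\aleph_0}
\]
(Theorem~\ref{thm:B}). Here $N$ is the kernel of the map from the K\"ahler differentials of $C^\infty(M)$ to $\Omega^1(M)$, with its natural flat connection.
\end{itemize}
We treat compact and arbitrary supports together, and we allow any subfield of $\R$ as the field of scalars. So for $n\geq4$ an extension need not even be $\R$-linear. The proof also sharpens the topological theorem of \cite{JRV} for all $n\geq3$: no splitting is needed, and the kernel need not be complete or finite-dimensional (Theorem~\ref{thm:C}).

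From \cite{JRV} we take the use of the Leibniz algebra $\Omega^{n-2}(M)$, the argument that perfectness makes cocycles diagonal, the use of finite covers by disjoint unions of charts, and the induction that trivialises a cocycle on polynomial vector fields. A continuous cocycle that vanishes on polynomial vector fields is zero. For an abstract cocycle neither density nor Peetre's theorem is available, and the conclusion is in fact false for $n=3$. We use instead that such a cocycle is \emph{invariant} under polynomial vector fields. An identity in the Weyl algebra then shows that it has finite order in a purely algebraic sense, and its symbol is an $\mathfrak{sl}_n$-invariant. The only symbol that survives is that of the helicity pairing $\int\alpha\wedge d\beta$ in dimension three (see \cite{AK} for helicity).

The resulting cocycles combine an invariant form with a derivation, as for affine Lie algebras. They are analogous to those in Kassel's description of the universal central extension of a current algebra by K\"ahler differentials \cite{Ka}. Abstract central extensions of Lie algebras of derivations were determined by Skryabin \cite{Sk}. His setting requires the Lie algebra to be a module over the ring of functions, which $\fX_\ex(M,\mu)$ is not.

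The plan of the article is the following.
\begin{itemize}
\item Section~\ref{s:leib} fixes the notation and localises cocycles.
\item Section~\ref{s:local} classifies them in coordinates.
\item Section~\ref{s:four} gives the global classification for $n\geq4$, and Section~\ref{s:three} the one for $n=3$.
\item Section~\ref{s:uce} derives the results on universal central extensions.
\end{itemize}
Appendix~\ref{s:app} contains the differential algebra that shows that the new classes in dimension three are nonzero.

\section{The Leibniz algebra of potentials and its cocycles}\label{s:leib}

Throughout, $M$ is connected, second countable and without boundary, and $n\geq3$. We fix a subfield $k\subseteq\R$. Unless stated otherwise, Lie algebras, linear maps, tensor products and polynomials are over $k$, and $\fz$ is an arbitrary $k$-vector space.

The subscript $*$ is either void or equal to $c$, for compact supports. We put
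\[
\fL=\Omega_*^{n-2}(M),\qquad \fg=\fL/d\Omega_*^{n-3}(M),\qquad \fh=\{X_\alpha\,;\,\alpha\in\fL\}.
\]
The bracket $[\alpha,\beta]=L_{X_\alpha}\beta$ makes $\fL$ a left Leibniz algebra, meaning that $[\alpha,\,\cdot\,]$ is a derivation. It satisfies $X_{[\alpha,\beta]}=[X_\alpha,X_\beta]$ and $[\alpha,\alpha]=d\iota_{X_\alpha}\alpha$. Hence $\fg$ is a Lie algebra, and a central extension of $\fh$ by $H^{n-2}_{*,\dR}(M)$ \cite[Section~2]{JRV}.

\subsection{Supports and coordinates}

For $U\subseteq M$ open, let $\Omega^p_U$ be the space of forms in $\Omega^p_*(M)$ whose support, a closed subset of $M$, lies in $U$. Put $\fL_U=\Omega^{n-2}_U$. Differential operators defined on $U$ act on these spaces. Every $\beta\in\Omega^p_U$ has a \emph{cutoff}, that is, a function $\chi\in\Omega_U^0$ equal to $1$ near $\supp\beta$.

We call $U$ \emph{flat} if it is equipped with functions $x_1,\dots,x_n$ such that $\mu=dx_1\wedge\dots\wedge dx_n$ on $U$. The Lie algebra $S=\bigoplus_{m\geq0}S_m$ of polynomial divergence-free vector fields, graded by the degree of the coefficients, then acts on $\Omega^p(U)$ and on $\Omega^p_U$. Every element of $S$ has a polynomial potential, which is unique up to an exact form.

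\begin{Lemma}\label{lem:cover}
The manifold $M$ is covered by flat open sets $W_0,\dots,W_n$ with the following property. The components $O_r$ of each $W_i$ form a locally finite family in $M$, and they are contractible, relatively compact, and embedded in $\R^n$ by $x$.
\end{Lemma}
\begin{proof}
Every point has a flat chart \cite[Lemma~3.1]{JRV}. Triangulate $M$ so finely that the star of each vertex lies in such a chart. Let $W_i$ be the union of the open stars, in the barycentric subdivision, of the barycentres of the $i$-simplices. These open stars are pairwise disjoint.
\end{proof}

It follows that $\Omega^p_{W_i}$ is the product of the spaces $\Omega^p_c(O_r)$, or their direct sum if $*=c$. We fix a partition of unity $\rho_0,\dots,\rho_n$ with $\supp\rho_i\subseteq W_i$. If linear maps $\eta_i$ on $\Omega^p_{W_i}$ agree on the spaces $\Omega^p_{W_i\cap W_j}$, then they have a unique common extension to $\Omega^p_*(M)$, namely
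\begin{equation}\label{eq:glue}
\eta(\beta)=\sum_i\eta_i(\rho_i\beta).
\end{equation}

Perfectness of $\fL$ is known \cite[Theorem~3.4]{JRV}. We need the following explicit form of it.

\begin{Lemma}\label{lem:perfect}
If $U$ is flat and $0<p<n$, then $\Omega^p_U$ is spanned by the forms $L_X\beta$ with $X\in S$ and $\beta\in\Omega^p_U$. For every open $U$ we have $\fL_U=[\fL_U,\fL_U]$.
\end{Lemma}
\begin{proof}
A monomial $p$-form can be written as $f\,dx_l\wedge v$, where $v$ is a constant monomial that contains neither $dx_l$ nor $dx_j$, for some $j\neq l$. Then
\begin{equation}\label{eq:perfect}
f\,dx_l\wedge v=L_{x_l\partial_j}(f\,dx_j\wedge v)-L_{\partial_j}(x_lf\,dx_j\wedge v).
\end{equation}
If $\alpha$ is a potential of $X$ and $\chi$ is a cutoff for $\beta\in\fL_U$, then $L_X\beta=[\chi\alpha,\beta]$. This gives the second claim for flat $U$. In general $\fL_U=\sum_i\fL_{U\cap W_i}$.
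\end{proof}

\subsection{Cocycles}

\begin{Definition}
A \emph{cocycle} on $\fL$ is a bilinear map $\psi\colon\fL\times\fL\to\fz$ that vanishes on $d\Omega^{n-3}_*(M)\times\fL$ and satisfies
\begin{equation}\label{eq:cocycle}
\psi([\alpha,\beta],\gamma)-\psi(\alpha,[\beta,\gamma])+\psi(\beta,[\alpha,\gamma])=0.
\end{equation}
A \emph{cocycle over $U$} is a bilinear map $\Omega^{n-2}(U)\times\fL_U\to\fz$ that vanishes on $d\Omega^{n-3}(U)\times\fL_U$ and satisfies \eqref{eq:cocycle}.
\end{Definition}

Lie algebra 2-cocycles on $\fg$ or $\fh$ pull back to cocycles on $\fL$. For every linear map $\eta$, the map $\eta\circ[\,,]$ is a cocycle. The next lemma is the argument of \cite[Section~4.2]{JRV}, which does not use continuity.

\begin{Lemma}\label{lem:diag}
A cocycle $\psi$ on $\fL$ vanishes on pairs of forms with disjoint supports. For every open $U$ it induces a cocycle over $U$ by $\psi(\alpha,\beta):=\psi(\chi\alpha,\beta)$, where $\chi$ is any cutoff for $\beta$.
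\end{Lemma}
\begin{proof}
Let $U=M\setminus\supp\gamma$. By \eqref{eq:cocycle}, $\psi(\,\cdot\,,\gamma)$ vanishes on $[\fL_U,\fL_U]=\fL_U$. So $\psi(\alpha,\gamma)$ depends only on the germ of $\alpha$ along $\supp\gamma$. The remaining claims follow because $d$ and the bracket are local.
\end{proof}

\section{Local classification}\label{s:local}

In this section $W$ is one of the sets $W_i$, and we determine all cocycles over $W$. Put $A=C^\infty(W)$, $J=\Omega^0_W$, $V=S_0=k^n$ and $\Lambda=\wedge^{n-2}V^*$. Then $\Omega^{n-2}(W)=A\otimes\Lambda$ and $\fL_W=J\otimes\Lambda$. We identify $S_1$ with $\mathfrak{sl}_n(k)$. It is split semisimple, so its finite-dimensional representations decompose as they do over $\mathbb C$.

\subsection{Polynomial vector fields}

If $X\in S$ has the polynomial potential $\alpha$, we write $\psi(X,\beta)=\psi(\alpha,\beta)$. The following induction is that of \cite[Proposition~4.6]{JRV}, with the algebraic dual in place of currents.

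\begin{Proposition}\label{prop:normal}
For every cocycle $\psi$ over $W$ there is a unique linear map $\eta\colon\fL_W\to\fz$ such that $\psi(X,\beta)=\eta(L_X\beta)$ for all $X\in S$ and $\beta\in\fL_W$.
\end{Proposition}
\begin{proof}
Uniqueness follows from Lemma~\ref{lem:perfect}. Let $S$ act on $\cE=\Hom(\fL_W,\fz)$ by $X\cdot\eta=-\eta\circ L_X$. Then $c(X)=\psi(X,\,\cdot\,)$ satisfies
\begin{equation}\label{eq:one}
c([X,Y])=X\cdot c(Y)-Y\cdot c(X),
\end{equation}
and we have to show that this 1-cocycle is a coboundary.

Suppose that $\sum_i\partial_i\gamma_i=0$ with $\gamma_i\in\fL_W$. Since $H^{n-1}_{c,\dR}(O_r)=0$ for all $r$, we can write $\gamma_i=\sum_j\partial_j\gamma_{ij}$ with $\gamma_{ij}=-\gamma_{ji}\in\fL_W$. By \eqref{eq:one} we have $\psi(\partial_i,\partial_j\gamma)=\psi(\partial_j,\partial_i\gamma)$, so $\sum_i\psi(\partial_i,\gamma_i)=0$. Hence the map $\sum_i\partial_i\gamma_i\mapsto\sum_i\psi(\partial_i,\gamma_i)$ is well defined on $\sum_i\partial_i\fL_W$. We extend it linearly to $\fL_W$. After changing $c$ by the corresponding coboundary, we have $c(S_0)=0$.

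Let $\cE_0\subseteq\cE$ be the space of $S_0$-invariants. It equals $\Hom\big((J/\sum_i\partial_iJ)\otimes\Lambda,\fz\big)$. Since $Xf=\sum_i\partial_i(X^if)$ for $X\in S$, the $S_1$-module $\cE_0$ is a direct sum of copies of $\Lambda^*$. If $c$ vanishes on $S_0$ and on $S_{m-1}$, then $c(S_m)\subseteq\cE_0$ by \eqref{eq:one}.

For $m=1$, Whitehead's lemma now allows us to subtract the coboundary of an element of $\cE_0$ so that $c(S_0+S_1)=0$. For $m\geq2$ it follows inductively from \eqref{eq:one} that $c\colon S_m\to\cE_0$ is $S_1$-equivariant. In terms of the fundamental weights $\omega_i$, the module $S_m$ is irreducible of highest weight $\omega_1+m\omega_{n-1}$ \cite[Proposition~15.25]{FH}, whereas $\Lambda^*$ has highest weight $\omega_{n-2}$. Thus $c(S_m)=0$.
\end{proof}

We call $\psi$ \emph{normalised} if $\psi(S,\fL_W)=0$. By the proposition, $\psi-\eta\circ[\,,]$ is always normalised. By \eqref{eq:cocycle}, a normalised cocycle is invariant under $S$:
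\begin{equation}\label{eq:inv}
\psi(L_X\alpha,\beta)+\psi(\alpha,L_X\beta)=0\qquad\text{for }X\in S.
\end{equation}

\subsection{Invariant bilinear maps}

We regard bilinear maps as linear maps on the algebraic tensor product
\[
T=\Omega^{n-2}(W)\otimes\fL_W=A\otimes J\otimes\Lambda\otimes\Lambda.
\]
We write $x_i,\partial_{x_i}$ for the operators $x_i,\partial_i$ on the factor $A$, and $y_i,\partial_{y_i}$ for the same operators on $J$. Put $u=x-y$. We say that $\phi\colon T\to\fz$ has \emph{order $\leq m$} if $\phi\circ q(u)=0$ for all homogeneous polynomials $q$ of degree $m+1$. Order $\leq-1$ means $\phi=0$.

For a traceless matrix $a$, let $a^{(1)}$ and $a^{(2)}$ denote the Lie derivative along the linear vector field $z\mapsto az$ on the first and the second factor $\Lambda$. An element $X\in S$ with Jacobian matrix $X'$ acts on $T$ by
\begin{equation}\label{eq:LX}
\cL_X=\sum_i\big(\partial_{x_i}\circ X^i(x)+\partial_{y_i}\circ X^i(y)\big)+X'(x)^{(1)}+X'(y)^{(2)}.
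\end{equation}
We could move the derivatives to the left because $X$ is divergence-free. The next lemma replaces Peetre's theorem.

\begin{Lemma}\label{lem:order}
If $\phi\circ\cL_X=0$ for all $X\in S$, then $\phi$ has order $\leq2$.
\end{Lemma}
\begin{proof}
Let $q$ be a homogeneous cubic polynomial and $a$ a traceless matrix. Let $\theta_a(z)$ be a potential of $z\mapsto az$ with homogeneous quadratic coefficients. Consider the vector field $X(z;x,y)$ in the variable $z$ whose potential is
\[
q(z-y)\,\theta_a(z-x).
\]
At $z=y$ this field and its Jacobian vanish. At $z=x$ it vanishes, and its Jacobian is $q(x-y)a$. Expand it as a finite sum $\sum_rX_r(z)p_r(x,y)$ with $X_r\in S$ and polynomials $p_r$. Then \eqref{eq:LX} gives
\[
\sum_r\cL_{X_r}\circ p_r(x,y)=q(u)\,a^{(1)}.
\]
Hence $\phi\circ q(u)\,a^{(1)}=0$. Since $\Lambda$ is a nontrivial irreducible $S_1$-module, the images of the operators $a^{(1)}$ span $T$.
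\end{proof}

\begin{Definition}
A bilinear map $B\colon A\times J\to\fz$ is \emph{balanced} if, for all $i$,
\[
B(x_if,g)=B(f,x_ig)\qquad\text{and}\qquad B(\partial_if,g)+B(f,\partial_ig)=0.
\]
We use the same term over any flat open set.
\end{Definition}

A balanced map satisfies
\begin{equation}\label{eq:Binv}
B(Xf,g)+B(f,Xg)=\sum_i\Big(B(\partial_if,X^ig)+B(f,\partial_i(X^ig))\Big)=0\qquad\text{for }X\in S.
\end{equation}

\begin{Lemma}\label{lem:symbol}
Let $\phi$ have order $\leq m$ with $m\geq0$, and suppose that $\phi\circ\cL_X=0$ for $X\in S_0+S_1$. Then $\phi$ has order $\leq m-1$, or there is a balanced map $B$ such that one of the following holds for all $f\in A$, $g\in J$ and $v,w\in\Lambda$:
\begin{itemize}
\item[(i)] $n=4$, $m=0$, and $\phi(fv\otimes gw)=\frac{v\wedge w}{\mu}\,B(f,g)$;
\item[(ii)] $n=3$, $m=1$, and $\phi\big(u_i(fv\otimes gw)\big)=\frac{dx_i\wedge v\wedge w}{\mu}\,B(f,g)$ for all $i$.
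\end{itemize}
\end{Lemma}
\begin{proof}
For $q\in \mathrm{Sym}^mV^*$ define the symbol of $\phi$ by
\[
\sigma(q,v,w)(f,g)=\phi\big(q(u)(fv\otimes gw)\big).
\]
It vanishes exactly when $\phi$ has order $\leq m-1$. Each $\sigma(q,v,w)$ is balanced, because $\phi$ has order $\leq m$ and $\partial_{x_i}+\partial_{y_i}$ commutes with $q(u)$. For $X\in S_1$ we have $\cL_X\circ q(u)=q(u)\cL_X+(Xq)(u)$. Together with \eqref{eq:Binv}, this yields
\[
\sigma(Xq,v,w)+\sigma(q,L_Xv,w)+\sigma(q,v,L_Xw)=0.
\]
So $\sigma$ factors through the $\mathfrak{sl}_n$-coinvariants of $\mathrm{Sym}^mV^*\otimes\Lambda\otimes\Lambda$. As $\Lambda\cong\wedge^2V$, their dimension is the multiplicity of $\mathrm{Sym}^mV$ in $\wedge^2V\otimes\wedge^2V$.

By Pieri's rule, this product is the sum of the Schur modules for the partitions $(2,2)$, $(2,1,1)$ and, if $n\geq4$, $(1,1,1,1)$. A partition, padded with zeros to length $n$, gives $\mathrm{Sym}^mV$ if and only if it has the form $(m+r,r,\dots,r)$. This happens only for $(2,1,1)$ with $(n,m)=(3,1)$, and for $(1,1,1,1)$ with $(n,m)=(4,0)$. In these cases the coinvariants are one-dimensional, and the wedge products in (ii) and (i) are nonzero invariant functionals.
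\end{proof}

\subsection{Normalised cocycles}

For $n=3$ and a balanced map $B$ we put
\begin{equation}\label{eq:psiB}
\psi_B(\alpha,\beta)=\sum_iB(X_\alpha^i,\beta_i)=\sum_iB(\alpha_i,X_\beta^i),
\end{equation}
where $\alpha=\sum\alpha_idx_i$ and $\beta=\sum\beta_idx_i$. The two sums agree because $X_\alpha$ is the curl of $\alpha$ and $B$ allows integration by parts.

\begin{Theorem}\label{thm:local}
For $n\geq4$, every normalised cocycle over $W$ is zero. For $n=3$, the normalised cocycles over $W$ are exactly the maps $\psi_B$ where $B$ is balanced and satisfies
\begin{equation}\label{eq:der}
B(fg,h)=B(f,gh)+B(g,fh)\qquad\text{for }f,g\in A,\ h\in J.
\end{equation}
\end{Theorem}
\begin{proof}
Let $\psi$ be normalised. By \eqref{eq:inv} and Lemma~\ref{lem:order} it has order $\leq2$. For $n\geq5$, repeated use of Lemma~\ref{lem:symbol} gives $\psi=0$.

For $n=4$ it shows that $\psi$ has the form (i). Then
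\[
B(\partial_1f,g)=\psi\big(d(f\,dx_2),\,g\,dx_3\wedge dx_4\big)=0.
\]
Every balanced map satisfies
\begin{equation}\label{eq:recover}
B(f,g)=B(\partial_1(x_1f),g)-B(\partial_1f,x_1g),
\end{equation}
so $B=0$ and $\psi=0$.

For $n=3$, the cocycle $\psi$ has order $\leq1$ and its symbol is given by (ii) for some $B$. The map $\psi_B$ has order $\leq1$ and the same symbol, and it is invariant under $S_0+S_1$ by \eqref{eq:Binv}. So $\psi-\psi_B$ has order $\leq0$, and it vanishes by Lemma~\ref{lem:symbol}.

It remains to decide when $\psi_B$ is a cocycle. Write $X,Y,Z$ for $X_\alpha,X_\beta,X_\gamma$. By \eqref{eq:psiB}, $\psi_B$ vanishes if either argument is exact. Modulo exact forms, $[\alpha,\beta]$ equals $\iota_X\iota_Y\mu=-\sum\epsilon_{ijl}X^iY^jdx_l$. The left side of \eqref{eq:cocycle} for $\psi_B$ is therefore
\begin{equation}\label{eq:R}
-\sum_{i,j,l}\epsilon_{ijl}\,R(X^i,Y^j,Z^l),\qquad R(f,g,h):=B(fg,h)-B(f,gh)-B(g,fh).
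\end{equation}
If $R=0$, then $\psi_B$ is a cocycle. It is normalised, since $B(p,h)=B(1,ph)=0$ for polynomials $p$.

Conversely, suppose that \eqref{eq:R} vanishes identically. For $\alpha=f\,dx_3$, $\beta=g\,dx_3$ and $\gamma=h\,dx_1$ this says
\[
R(\partial_2f,\partial_1g,\partial_2h)=R(\partial_1f,\partial_2g,\partial_2h).
\]
View $R$ as a linear map on $A\otimes A\otimes J$, and mark operators on the three factors by one, two and three primes. Since $B$ is balanced, $R$ vanishes on the images of $x_i'-x_i'''$, $x_i''-x_i'''$ and $\partial_i'+\partial_i''+\partial_i'''$. Thus $R\circ P=0$ for
\[
P=(\partial_2'\partial_1''-\partial_1'\partial_2'')(\partial_2'+\partial_2'').
\]
Consider the space of all polynomials $P$ in $\partial',\partial''$ with $R\circ P=0$. It is stable under commutators with $x_i'-x_i'''$ and $x_i''-x_i'''$, and these commutators are the partial derivatives of $P$. As the space is nonzero, it contains $1$. Hence $R=0$.
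\end{proof}

\section{Global triviality in dimension at least four}\label{s:four}

For $n\geq4$ it only remains to glue the local primitives. The cover is finite, so no convergence question arises on noncompact manifolds.

\begin{Theorem}\label{thm:four}
If $n\geq4$, then every cocycle on $\fL$ equals $\eta\circ[\,,]$ for a unique linear map $\eta\colon\fL\to\fz$.
\end{Theorem}
\begin{proof}
By Lemma~\ref{lem:diag}, Proposition~\ref{prop:normal} and Theorem~\ref{thm:local}, there are linear maps $\eta_i$ on $\fL_{W_i}$ such that $\psi(\alpha,\beta)=\eta_i([\alpha,\beta])$ for $\alpha\in\fL$ and $\beta\in\fL_{W_i}$. They agree on $\fL_{W_i\cap W_j}$ because this algebra is perfect. Their common extension \eqref{eq:glue} is the required map. It is unique because $\fL$ is perfect.
\end{proof}

\section{Dimension three}\label{s:three}

In this section $n=3$. We express the maps $B$ of Theorem~\ref{thm:local} through K\"ahler differentials, and we assemble them into a single global cocycle.

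\subsection{A de Rham complex from K\"ahler differentials}

Let $\cA=C^\infty(M)$, and let $\delta\colon\cA\to\Omega_{\cA/k}$ be the universal $k$-linear derivation. The $\cA$-module $\Omega^1(M)$ is finitely generated and projective, and it is generated by exact forms by Whitney's embedding theorem. So there is a split exact sequence
\[
0\longrightarrow N\longrightarrow\Omega_{\cA/k}\stackrel{\pi}{\longrightarrow}\Omega^1(M)\longrightarrow0,\qquad \pi(f\,\delta g)=f\,dg.
\]
A typical element of $N$ is $\delta(e^f)-e^f\delta f$.

Vector fields act on $\Omega_{\cA/k}$ by $L_X(f\,\delta g)=(Xf)\,\delta g+f\,\delta(Xg)$, and $L_{fX}\nu=fL_X\nu+(\iota_X\pi\nu)\,\delta f$. Hence $\nabla_X=L_X|_N$ is a flat connection on $N$. We denote its de Rham complex by $\Omega^\bullet(N)=N\otimes_\cA\Omega^\bullet(M)$, with differential $d$. For $U$ open we put
\[
\Omega^p_U(N)=\Omega^0_U\cdot\Omega^p(N),\qquad \cH_U=\Omega^3_U(N)/d\Omega^2_U(N),
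\]
and we write $\langle\theta\rangle$ for the class of $\theta$ in $\cH_U$. For $U=M$ we obtain
\[
\cH:=\cH_M=H^3_{*,\dR}(M;N).
\]

Fix an $\cA$-linear section $s$ of $\pi$. Then $Df=\delta f-s(df)$ is a derivation $\cA\to N$.

\begin{Lemma}
The map $D$ extends to a derivation $D\colon\Omega^\bullet(M)\to\Omega^\bullet(N)$ of degree zero that commutes with $d$.
\end{Lemma}
\begin{proof}
For a 1-form $\alpha$ and a vector field $X$, consider $D(\iota_X\alpha)-L_X(s\alpha)+s(L_X\alpha)$. This expression is additive in $\alpha$, and for $\alpha=f\,dg$ it equals $(Xg)Df+f\nabla_XDg$. So $D(f\,dg)=Df\,dg+f\,d(Dg)$ is well defined on $\Omega^1(M)$. It satisfies $D(f\alpha)=Df\,\alpha+fD\alpha$, and therefore extends to a derivation on $\Omega^\bullet(M)=\wedge_\cA^\bullet\Omega^1(M)$. The identity $Dd=dD$ holds on the generators $g$ and $dg$.
\end{proof}

These operations are local. Indeed, if $g$ vanishes near $\supp h$, choose $\chi$ with $\chi h=h$ and $\chi g=0$. Then $h\,\delta g=h\,\delta(\chi g)=0$. The same argument applies to $D$ on forms, and it shows that $D\Omega^p_U\subseteq\Omega^p_U(N)$. For $h\in\Omega^0_U$ and $f\in C^\infty(U)$ we may thus define $h\,\delta f$ as $h\,\delta(\chi f)$, where $\chi$ is any cutoff for $h$, and similarly for $D$. Identities for objects defined only on $U$ are always understood after multiplication by an element of $\Omega^0_U$.

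On a flat open set we have a second derivation with values in $N$,
\[
D_xf=\delta f-\sum_j\partial_jf\,\delta x_j.
\]
It vanishes on polynomials. Since $L_{\partial_j}\delta x_l=0$, it satisfies
\begin{equation}\label{eq:nabla}
\nabla_{\partial_j}(h\,D_xf)=\partial_jh\,D_xf+h\,D_x\partial_jf.
\end{equation}

\begin{Lemma}\label{lem:Blambda}
Let $U$ be flat and $J=\Omega^0_U$. The formula $B(f,h)=\lambda\langle h\,D_xf\,\mu\rangle$ defines a bijection from the linear maps $\lambda\colon\cH_U\to\fz$ to the balanced maps $B\colon C^\infty(U)\times J\to\fz$ that satisfy \eqref{eq:der}.
\end{Lemma}
\begin{proof}
If $\nu=\sum_rg_r\,\delta f_r$ lies in $N$ and $h\in J$, then $h\nu=\sum_rhg_rD_xf_r$. So the elements $hD_xf$ span $JN$. Moreover $\Omega^3_U(N)=JN\mu$ and $d\Omega^2_U(N)=\sum_j\nabla_{\partial_j}(JN)\mu$. By \eqref{eq:nabla}, the map $\lambda\mapsto B$ is well defined, and it is injective.

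Conversely, given $B$, the map $f\mapsto B(f|_U,\,\cdot\,)$ is a derivation of $\cA$ into the $\cA$-module $\Hom(J,\fz)$. It induces a linear map $\lambda$ on $J\otimes_\cA\Omega_{\cA/k}$. This space equals $J\,\Omega_{\cA/k}$, because finitely many elements of $J$ have a common cutoff. We have $\lambda(h\,\delta f)=B(f,h)$ for $f\in\cA$, and then for $f\in C^\infty(U)$, since the locality argument above also applies to \eqref{eq:der}. As $B(x_j,h)=B(1,x_jh)=0$, we get $\lambda(hD_xf)=B(f,h)$. By \eqref{eq:nabla}, $\lambda$ vanishes on $\nabla_{\partial_j}(JN)$.
\end{proof}

\subsection{The universal cocycle}

For $U$ open, $\alpha\in\Omega^1(U)$ and $\beta\in\fL_U$, we define
\begin{equation}\label{eq:Psi}
\Psi_U(\alpha,\beta)=\big\langle D\alpha\wedge d\beta-(\iota_{X_\alpha}\beta)\,D\mu\big\rangle\in\cH_U,
\end{equation}
and we put $\Psi=\Psi_M$. In coordinates, this is a cocycle of the form \eqref{eq:psiB} plus a coboundary.

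\begin{Lemma}\label{lem:Psilocal}
Let $U$ be flat. Put $\xi^j=Dx_j$, and $\iota_\xi\gamma=\sum_j\gamma_j\xi^j$ for a 1-form $\gamma$. Then
\[
\Psi_U(\alpha,\beta)=\sum_j\big\langle\beta_j\,D_xX_\alpha^j\,\mu\big\rangle+\big\langle\iota_\xi[\alpha,\beta]\,\mu\big\rangle.
\]
\end{Lemma}
\begin{proof}
Write $X=X_\alpha$ and $Y=X_\beta$. From $Df=D_xf+\sum_j\partial_jf\,\xi^j$ and $D(dx_j)=d\xi^j$ we obtain
\[
D\alpha=\sum_jD_x\alpha_j\,dx_j+\sum_j\xi^j\,\iota_{\partial_j}d\alpha+d(\iota_\xi\alpha),\qquad D\mu=\sum_j\nabla_{\partial_j}\xi^j\,\mu.
\]
Take the wedge product of $D\alpha$ with $d\beta$ and pass to $\cH_U$. The first term gives $\sum_j\langle\beta_jD_xX^j\mu\rangle$ after integration by parts, and the last one gives zero. The second gives $\langle\iota_\xi(\iota_Xd\beta)\,\mu\rangle$, because
\[
\iota_{\partial_j}d\alpha\wedge d\beta=\mu(X,\partial_j,Y)\,\mu=d\beta(X,\partial_j)\,\mu.
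\]
Finally, $-\langle fD\mu\rangle=\langle\iota_\xi(df)\,\mu\rangle$ for $f\in\Omega^0_U$. Take $f=\iota_X\beta$ and use $[\alpha,\beta]=\iota_Xd\beta+d\iota_X\beta$.
\end{proof}

\begin{Theorem}\label{thm:three}
The map $\Psi\colon\fL\times\fL\to\cH$ is a cocycle. Every cocycle on $\fL$ equals $\eta\circ[\,,]+\lambda\circ\Psi$ for unique linear maps $\eta\colon\fL\to\fz$ and $\lambda\colon\cH\to\fz$.
\end{Theorem}
\begin{proof}
By Lemmas~\ref{lem:Blambda} and~\ref{lem:Psilocal} and Theorem~\ref{thm:local}, each $\Psi_{W_i}$ is a cocycle over $W_i$. The cocycle conditions are linear in the last argument, and $\fL=\sum_i\fL_{W_i}$. So $\Psi$ is a cocycle.

Next we prove uniqueness over any flat $U$. Suppose that $\eta\circ[\,,]+\lambda\circ\Psi_U=0$ on $\fL_U\times\fL_U$, and hence, by locality, on $\Omega^1(U)\times\fL_U$. Let $B$ correspond to $\lambda$. Lemma~\ref{lem:Psilocal} gives
\[
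\psi_B+\eta'\circ[\,,]=0,\qquad \eta'(\gamma)=\eta(\gamma)+\lambda\langle\iota_\xi\gamma\,\mu\rangle.
\]
Since $\psi_B$ vanishes when its first argument is polynomial, Lemma~\ref{lem:perfect} yields $\eta'=0$. Then $B(\partial_1f,g)=\psi_B(f\,dx_2,g\,dx_3)=0$, so $B=0$ by \eqref{eq:recover}. Thus $\lambda=0$ and $\eta=0$. Applied to the sets $W_i$, this also proves global uniqueness.

Now let $\psi$ be a cocycle on $\fL$. By Proposition~\ref{prop:normal}, Theorem~\ref{thm:local} and the two preceding lemmas, the induced cocycle over $W_i$ has the form $\eta_i\circ[\,,]+\lambda_i\circ\Psi_{W_i}$. Regard $\lambda_i$ as a map on $\Omega^3_{W_i}(N)$. By uniqueness over $W_i\cap W_j$, the $\eta_i$ agree on overlaps, and so do the $\lambda_i$. Formula \eqref{eq:glue} extends them to maps $\eta$ on $\fL$ and $\lambda$ on $\Omega^3_M(N)$. Since $\lambda(d\theta)=\sum_i\lambda_i(d(\rho_i\theta))=0$, the map $\lambda$ descends to $\cH$. The required identity holds on each $\fL\times\fL_{W_i}$, hence everywhere.
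\end{proof}

\subsection{The ideal of squares}

By Theorem~\ref{thm:three}, the space $\widehat\fL=\fL\oplus\cH$ is a left Leibniz algebra with the bracket
\[
[(\alpha,z),(\beta,z')]=\big([\alpha,\beta],\Psi(\alpha,\beta)\big).
\]
In any Leibniz algebra the squares span an ideal, and the quotient is a Lie algebra. We denote this quotient of $\widehat\fL$ by $\widehat\fg$. The squares in $\fL$ itself were determined in \cite[Theorem~3.10]{JRV}. For those in $\widehat\fL$, define
\[
\tau\colon\Omega^0_*(M)\to\cH,\qquad\tau(f)=\big\langle\tfrac12D(f\mu)-fD\mu\big\rangle.
\]
Let $\cH_0$ be the image under $\tau$ of the constant functions in $\Omega_*^0(M)$.

\begin{Proposition}\label{prop:ghat}
We have $\widehat\fg=\widehat\fL/\{(df,\tau(f))\,;\,f\in\Omega^0_*(M)\}$. The map $(\alpha,z)\mapsto X_\alpha$ makes $\widehat\fg$ a central extension of $\fh$, and the kernel of $\widehat\fg\to\fg$ is $\cH/\cH_0$.
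\end{Proposition}
\begin{proof}
We have $\alpha\wedge d\alpha=(\iota_{X_\alpha}\alpha)\mu$ and $\langle D(\alpha\wedge d\alpha)\rangle=2\langle D\alpha\wedge d\alpha\rangle$. So the square of $(\alpha,z)$ is $(df,\tau(f))$ with $f=\iota_{X_\alpha}\alpha$. The span of these functions contains $\{\alpha,\beta\}=\iota_{X_\alpha}\beta+\iota_{X_\beta}\alpha$. It is all of $\Omega^0_*(M)$, because for $f\in\Omega^0_{W_i}$ with cutoff $\chi$ we have
\[
2f=\{\chi x_1dx_2,\,f\,dx_3\}-\{\chi\,dx_2,\,x_1f\,dx_3\}.
\]
This proves the first claim, and the last one follows.

For centrality, let $\beta\in\fL$ be closed and put $f=\iota_{X_\alpha}\beta$. Then $f\mu=d(\alpha\wedge\beta)$, so $\langle D(f\mu)\rangle=0$. Hence $[(\alpha,z),(\beta,z')]=(df,\tau(f))$, which is zero in $\widehat\fg$.
\end{proof}

\begin{Lemma}\label{lem:H0}
If $M$ is noncompact, then $\cH_0=0$. If $M$ is compact of volume $v$, then
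\[
\cH_0=\{\langle v\,\delta c\,\mu\rangle\,;\,c\in\R\}.
\]
In particular, $\cH_0=0$ whenever $k=\R$.
\end{Lemma}
\begin{proof}
Let $M$ be noncompact. For $*=c$ there are no nonzero constants. Otherwise $\tau$ vanishes on constants because $\mu$ is exact and $D$ commutes with $d$.

Let $M$ be compact. In an oriented chart $(-2,2)^3$ put $f_j=r(x_j)$, where $r$ is smooth, equal to $0$ on $(-2,-1]$ and equal to $1$ on $[1,2)$. The form $\omega=df_1\wedge df_2\wedge df_3$ is supported in $[-1,1]^3$ and has integral $1$. Let $\chi$ be compactly supported in the chart and equal to $1$ near this cube. With
\[
\theta=Df_1\,df_2\wedge df_3+Df_2\,df_3\wedge df_1+Df_3\,df_1\wedge df_2
\]
we have $d(\chi\theta)=D\omega+d\chi\wedge\theta$. The form $d\chi\wedge df_2\wedge df_3$ is a sum of two forms, supported in $\{x_1<-1\}$ and in $\{x_1>1\}$, where $f_1$ is $0$ and $1$ respectively. By locality its product with $Df_1$ vanishes. The other two terms of $d\chi\wedge\theta$ vanish in the same way, so $\langle D\omega\rangle=0$.

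Now $\mu-v\omega$ is exact, and $Dc=\delta c$ is a flat element of $N$ for every $c\in\R$. Therefore $\langle D\mu\rangle=\langle\delta v\,\omega\rangle=\langle v^{-1}\delta v\,\mu\rangle$, and
\[
\tau(c)=\tfrac12\langle\delta c\,\mu-c\,D\mu\rangle=\big\langle v\,\delta\big(\tfrac{c}{2v}\big)\,\mu\big\rangle.\qedhere
\]
\end{proof}

The new classes can be detected on Taylor series at a single point.

\begin{Proposition}\label{prop:big}
The space $\cH/\cH_0$ has dimension $2^{\aleph_0}$.
\end{Proposition}
\begin{proof}
Its cardinality is at most $2^{\aleph_0}$. For the lower bound, take a flat chart $U$ centred at a point $o\in M$. Let $K$ be the field of fractions of $\R[[x_1,x_2,x_3]]$, and let $K_0=\R(x_1,x_2,x_3)$. Taylor expansion $f\mapsto\hat f$ at $o$ induces a map $t\colon N\to\Omega_{K/K_0}$ with $t(hD_xf)=\hat h\,\delta\hat f$.

Write $\theta\in\Omega^2_M(N)$ as $\chi\theta+(1-\chi)\theta$, where $\chi\in C^\infty_c(U)$ equals $1$ near $o$. The differential of the second summand is a multiple of a function that vanishes near $o$. The differential of the first lies in $\sum_j\nabla_{\partial_j}(\Omega^0_UN)\mu$. By \eqref{eq:nabla}, the map $\nu\mu\mapsto t(\nu)$ therefore induces a linear map
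\[
\cH\longrightarrow\Omega_{K/K_0}\Big/\sum_j\partial_j\Omega_{K/K_0}.
\]
It vanishes on $\cH_0$ by Lemma~\ref{lem:H0}. By Borel's theorem its image contains the class of $h\,\delta f$ for all formal power series $h$ and $f$. Proposition~\ref{prop:app} provides $2^{\aleph_0}$ linearly independent classes of this form.
\end{proof}

\section{Universal central extensions}\label{s:uce}

A central extension of $\fh$ is \emph{universal} if it admits a unique homomorphism over $\fh$ to every central extension of $\fh$. Its kernel is then $H_2(\fh)$. Recall that $\fh$ is $\fX_\ex(M,\mu)$ if $*$ is void, and the Lie algebra of vector fields with a compactly supported potential if $*=c$.

\subsection{Abstract Lie algebras}

\begin{Theorem}\label{thm:A}
Let $n\geq4$, and let $k\subseteq\R$ be any subfield. Then
\[
H^{n-2}_{*,\dR}(M)\longrightarrow\Omega_*^{n-2}(M)/d\Omega_*^{n-3}(M)\longrightarrow\fh
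\]
is the universal central extension of $\fh$ in the category of Lie algebras over $k$.
\end{Theorem}

\begin{Theorem}\label{thm:B}
Let $n=3$, and let $k\subseteq\R$ be any subfield. The universal central extension of $\fh$ in the category of Lie algebras over $k$ is the Lie algebra $\widehat\fg$ of Proposition~\ref{prop:ghat}. There is an exact sequence
\[
0\longrightarrow H^3_{*,\dR}(M;N)/\cH_0\longrightarrow H_2(\fh)\longrightarrow H^1_{*,\dR}(M)\longrightarrow0,
\]
whose left term has dimension $2^{\aleph_0}$. Here $\cH_0=0$ if $k=\R$ or if $M$ is noncompact. In particular, $\fg\to\fh$ is not universal.
\end{Theorem}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
For $n\geq4$ put $\cH=0$, $\Psi=0$ and $\widehat\fL=\fL$. Let $\varpi\colon\fe\to\fh$ be a central extension. The bracket of lifts of $X_\alpha$ and $X_\beta$ to $\fe$ does not depend on the lifts. Call it $\psi(\alpha,\beta)$. By the Jacobi identity, $\psi$ is a cocycle on $\fL$ with values in the vector space $\fe$. By Theorem~\ref{thm:four} or~\ref{thm:three}, there is a unique linear map $F\colon\widehat\fL\to\fe$ with
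\begin{equation}\label{eq:F}
F\big([\alpha,\beta],\Psi(\alpha,\beta)\big)=\psi(\alpha,\beta).
\end{equation}
Uniqueness for the cocycle $\varpi\psi(\alpha,\beta)=X_{[\alpha,\beta]}$ shows that $\varpi F(\alpha,z)=X_\alpha$. For a linear map with this property, \eqref{eq:F} says precisely that it is a homomorphism. So $F$ is the unique homomorphism $\widehat\fL\to\fe$ over $\fh$.

For $n=3$, the map $F$ vanishes on squares and descends to $\widehat\fg$. The other assertions of Theorem~\ref{thm:B} follow from Propositions~\ref{prop:ghat} and~\ref{prop:big} and Lemma~\ref{lem:H0}.

For $n\geq4$ we have $F(dL_{X_\alpha}\gamma)=\psi(\alpha,d\gamma)=0$ for $\gamma\in\Omega^{n-3}_*(M)$. The forms $L_{X_\alpha}\gamma$ span $\Omega^{n-3}_*(M)$, by Lemma~\ref{lem:perfect} with $p=n-3$ and a partition of unity. So $F$ descends to $\fg$.
\end{proof}

We also obtain the abstract counterpart of \cite[Theorem~5.5]{JRV} for the Lie algebra $\fX_*(M,\mu)$ of all divergence-free vector fields with the given support condition.

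\begin{Corollary}
For $n\geq4$ we have $H_2(\fX_*(M,\mu))\cong H^{n-2}_{*,\dR}(M)\oplus\wedge^2_kH^{n-1}_{*,\dR}(M)$.
\end{Corollary}
\begin{proof}
The ideal $\fh$ is perfect, with abelian quotient $H^{n-1}_{*,\dR}(M)$. The Hochschild--Serre spectral sequence thus gives an exact sequence
\[
H_2(\fh)\longrightarrow H_2(\fX_*(M,\mu))\longrightarrow\wedge_k^2H^{n-1}_{*,\dR}(M)\longrightarrow0.
\]
For divergence-free $X,Y,Z$, the cyclic sum of $\iota_{[X,Y]}\iota_Z\mu$ is $\pm d\iota_X\iota_Y\iota_Z\mu$. So $(X,Y)\mapsto\iota_X\iota_Y\mu$ is a 2-cocycle on $\fX_*(M,\mu)$ with values in the vector space $\fg$. On $H_2(\fh)$ it induces the isomorphism onto $H^{n-2}_{*,\dR}(M)$ given by Theorem~\ref{thm:A}. Hence the first map is injective.
\end{proof}

\subsection{Locally convex Lie algebras}

Let $k=\R$. We give forms and vector fields their usual Fr\'echet topology, or their LF topology if $*=c$. The next theorem removes the hypotheses of splitting, completeness and finite dimension from \cite[Theorems~5.2 and~5.4]{JRV}.

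\begin{Theorem}\label{thm:C}
Let $n\geq3$. Let $\varpi\colon\fe\to\fh$ be a continuous, open, surjective homomorphism of Hausdorff locally convex Lie algebras with central kernel. Then there is a unique homomorphism $\fg\to\fe$ over $\fh$, and it is continuous.
\end{Theorem}
\begin{proof}
Since $\varpi$ is open, the cocycle $\psi$ in \eqref{eq:F} is separately continuous. Let $\eta_i$ be the map of Proposition~\ref{prop:normal} for $W_i$. Let $C\subseteq W_i$ be closed in $M$, and compact if $*=c$. Write $\fL^C$ for the space of $(n-2)$-forms supported in $C$.

By \eqref{eq:perfect}, the restriction of $\eta_i$ to $\fL^C$ is a finite sum of maps $\beta\mapsto\psi(\chi\alpha,P\beta)$. Here $\alpha$ is a fixed polynomial form, $\chi\in\Omega^0_{W_i}$ equals $1$ near $C$, and $P$ is a fixed bundle endomorphism over $W_i$. So $\eta_i$ is continuous on $\fL^C$, and the normalised cocycle $\psi'=\psi-\eta_i\circ[\,,]$ is separately continuous on $\Omega^{n-2}(W_i)\times\fL^C$.

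If $\beta$ is supported in one component $O_r$, then $\psi'(\alpha,\beta)$ depends only on $\alpha|_{O_r}$. It vanishes because polynomial forms are dense in $\Omega^{n-2}(O_r)$. Every $\beta\in\fL^C$ is a convergent sum of such forms, so $\psi'=0$.

As in Theorem~\ref{thm:four}, we get $\psi=\eta\circ[\,,]$ with $\eta$ given by \eqref{eq:glue}. This map is continuous; for $*=c$ we use that $\fe$ is locally convex, so that continuity can be tested on each step of the inductive limit. By uniqueness, the map in \eqref{eq:F} is $F(\alpha,z)=\eta(\alpha)$, so it descends to a continuous homomorphism $\fg\to\fe$. Any homomorphism $\fg\to\fe$ over $\fh$ pulls back to $F$, which proves uniqueness.
\end{proof}

\appendix

\section{K\"ahler differentials of power series modulo derivatives}\label{s:app}

Let $K$ be the field of fractions of $\R[[x_1,x_2,x_3]]$, let $K_0=\R(x_1,x_2,x_3)$, and let $\delta\colon K\to\Omega=\Omega_{K/K_0}$ be the universal derivation. The derivations $\partial_j$ preserve $K_0$, so they act on $\Omega$ by $\partial_j(h\,\delta f)=\partial_jh\,\delta f+h\,\delta\partial_jf$. We show that $\Omega/\sum_j\partial_j\Omega$ is large. We start with a standard fact.

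\begin{Lemma}\label{lem:indep}
There are $f,g\in\R[[x_1,x_2,x_3]]$ such that the family of all partial derivatives $\partial^\sigma f,\partial^\sigma g$, for $\sigma\in\mathbb N^3$, is algebraically independent over $K_0$.
\end{Lemma}
\begin{proof}
Choose the family $\Theta$ of all Taylor coefficients of $f$ and $g$ to be algebraically independent over $\Q$. Suppose that $P(x,\partial^\sigma f,\partial^\sigma g)=0$ for a real polynomial $P$, and let $E$ be the field generated by the coefficients of $P$. Since $E$ is finitely generated, there is a finite set $\Theta_0\subseteq\Theta$ such that $\Theta\setminus\Theta_0$ is algebraically independent over $E(\Theta_0)$.

The equation therefore remains true when the elements of $\Theta\setminus\Theta_0$ are replaced by arbitrary real numbers. So it holds for all pairs of real polynomials with a certain finite jet at the origin. Such pairs have arbitrary finite jets at every other point, and thus $P=0$.
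\end{proof}

The following proof is modelled on the description of functional 2-forms by skew-adjoint operators in the formal calculus of variations \cite[Section~5.4]{Ol}.

\begin{Proposition}\label{prop:app}
For $f,g$ as in Lemma~\ref{lem:indep}, the elements $e^{rx_1}f\,\delta g$ with $r\in\R$ are linearly independent over $\R$ in $\Omega/\sum_j\partial_j\Omega$.
\end{Proposition}
\begin{proof}
The space $\Omega$ is a left module over the ring $\mathcal R=K[\partial_1,\partial_2,\partial_3]$ of differential operators. This ring is a Noetherian domain. It therefore has a skew field of fractions $\mathcal Q$, which is flat over $\mathcal R$ \cite[Chapters~1 and~2]{MR}. The formal adjoint, given by $h^\dagger=h$ for $h\in K$ and $\partial_j^\dagger=-\partial_j$, extends to an anti-automorphism of $\mathcal Q$.

In characteristic zero, algebraically independent elements have linearly independent differentials \cite[Theorem~16.14]{Ei}. So $\delta f$ and $\delta g$ are independent over $\mathcal R$, and their images in $\mathcal Q\otimes_{\mathcal R}\Omega$ are independent over $\mathcal Q$. Hence there are $\mathcal R$-linear maps $a_1,a_2\colon\Omega\to\mathcal Q$ with
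\[
a_1(\delta f)=a_2(\delta g)=1,\qquad a_1(\delta g)=a_2(\delta f)=0.
\]
Put
\[
b(\nu,\nu')=a_1(\nu)^\dagger a_2(\nu')-a_1(\nu')^\dagger a_2(\nu).
\]
This map is $\R$-bilinear and alternating. For $h\in K$ it satisfies
\[
b(h\nu,\nu')=b(\nu,h\nu'),\qquad b(\partial_j\nu,\nu')+b(\nu,\partial_j\nu')=0.
\]
By the first identity, $b$ factors through $\wedge^2_K\Omega$. Composing with the exterior derivative $\Omega\to\wedge^2_K\Omega$, we obtain an $\R$-linear map
\[
\ell\colon\Omega\to\mathcal Q,\qquad\ell(h\,\delta h')=b(\delta h,\delta h').
\]
By the second identity, $\ell$ vanishes on $\sum_j\partial_j\Omega$.

For $e=e^{rx_1}$ we have $(\partial_1-r)\delta e=0$, so $a_1(\delta e)=a_2(\delta e)=0$. Consequently
\[
\ell(ef\,\delta g)=b(e\,\delta f+f\,\delta e,\,\delta g)=e.
\]
The series $e^{rx_1}$ are linearly independent over $\R$, which proves the claim.
\end{proof}

\end{document}
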